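\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Higher Connectivity of Intersections of Real Quadrics]{A Short Proof of Higher Connectivity for Intersections of Real Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Larsen and Lindenstrauss that the non-singular locus of an intersection of real quadrics has a highly connected double cover when all non-zero forms in the defining system have large Witt index. The index we require grows only linearly with the number of quadrics.
\end{abstract}
\maketitle

A real quadric can be empty or disconnected however many variables it involves; its topology is governed by its signature. For an intersection of quadrics, the signatures of all the forms in the linear system come into play. Agrachev \cite{A} and Agrachev and Lerario \cite{AL} used them to construct spectral sequences for the mod $2$ homology of the intersection. Im and Larsen \cite{IL} asked whether the intersection has a highly connected double cover once all these forms are sufficiently indefinite, and Larsen and Lindenstrauss \cite{LL} proved that its non-singular locus does. In this paper we reprove their theorem by a direct approximation argument, which also improves the bounds.

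Let $V$ be a real vector space of dimension $n$, and let $W\subset\Sym^2V^*$ be a space of quadratic forms of dimension $k>0$. Write $Y_W\subset V$ for the set of their common zeros. A vector is \emph{null} if it lies in the kernel of some non-zero form in $W$. The non-null vectors in $Y_W$ make up the non-singular locus $Y_W^{ns}$, whose image in $\Proj V$ we denote $\Proj Y_W^{ns}$. The following condition is taken from \cite{IL}.

\begin{definition}
The space $W$ is \emph{$m$-admissible} if each non-zero form in $W$ is positive definite on some $m$-dimensional subspace of $V$ (and hence, since $W=-W$, negative definite on another).
\end{definition}

The result can be stated as follows.

\begin{theorem}
\label{IntroThm}
If $i\ge1$ and $W$ is $(2k+i+2)$-admissible, then $\Proj Y_W^{ns}$ has exactly one connected double cover, and this cover is $i$-connected.
\end{theorem}

We deduce this from Theorem~\ref{MainTheorem} below, which allows any $i\ge-1$ and the removal of a further subset of high codimension. The two statements contain Theorems 2 and 12 of \cite{LL} respectively. The admissibility needed there is $k^2+2ik+3k+2$; an example at the end of the paper shows that one cannot do better than $k+i+1$.

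The proof in \cite{LL} joins a sphere in $Y_W^{ns}$ to a point through a chain of four families of lines. These are found by induction on $i$, using a theorem of Smith \cite{S} on submersions, and the base case takes a second induction on $k$. Our starting point is instead that $Y_W$ is a cone, so the sphere already bounds a disk in $Y_W$. We need only push this disk off the singular locus.

Choose a basis of $W$, and so assemble the forms into a quadratic map $E\colon V\to\R^k$, with associated symmetric bilinear map $E(v,h)$. A vector $v$ is non-null exactly when $E(v,-)\colon V\to\R^k$ is onto. To make a given $b\in\R^k$ lie in the image, we treat $h$ as a new unknown and solve
\[E(v)=0,\qquad E(v,h)=tb\]
for some $t>0$. This system of $2k$ quadratic equations is just as admissible as the original one, and when $t$ is small our disk, together with $h=0$, almost solves it. Everything therefore comes down to correcting a disk of approximate solutions to a disk of exact ones, which we do by summing a geometric series.

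Several ingredients have earlier sources. Adding a vector orthogonal to a given one for all the forms, so that the cross term disappears, is the basic device of \cite{IL} and \cite{LL}. Our iteration is of Lyusternik--Graves type \cite{G}, with corrections which act through their squares, as in Nash's construction of $C^1$ isometric embeddings \cite{N}. For a single point in place of a disk, Propositions \ref{Correct} and \ref{Dense} belong to the known theory of second-order openness and regular zeros of quadratic maps; see \cite[Ch.~20]{AS} and \cite{AK}. Second-order corrections depending on parameters are used in \cite{ABL} to deform maps past corank one singularities of path spaces.

\medskip

All maps below are continuous, and all vector spaces are finite-dimensional and carry Euclidean norms $|\cdot|$. We write $D^d$ for the closed unit disk in $\R^d$, $S^{d-1}$ for its boundary, and $\|\cdot\|$ for the supremum norm of a map on $D^d$. Besides the Weierstrass approximation theorem, we use the following textbook facts.

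\begin{enumerate}
\item[(a)] Sets defined by first-order formulas from semialgebraic data are semialgebraic. If $A$ is semialgebraic and $\pi$ is a linear projection whose fibers in $A$ have dimension at most $s$, then $\dim\pi(A)\le\dim A\le\dim\pi(A)+s$. Moreover, $A$ is a finite union of smooth submanifolds of dimension at most $\dim A$. (See \cite[Ch.~2 and 9]{BCR}.)
\item[(b)] Let $M$ be a smooth submanifold of a Euclidean space. Any map $D^d\to M$ can be uniformly approximated by maps into $M$ which miss a given finite union of submanifolds of codimension greater than $d$ in $M$. Any map $S^{d-1}\to M$ is homotopic to all maps $S^{d-1}\to M$ sufficiently close to it. (These follow from transversality and the existence of tubular neighborhoods; see \cite[Ch.~2]{GP}.)
\end{enumerate}

We first show that a family of quadratic forms with enough positive directions admits a continuous choice of one.

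\begin{lemma}
\label{Select}
Let $H_x$ be a quadratic form on a vector space $U$, depending continuously and semialgebraically on a point $x$ of a semialgebraic set $\Omega$ of dimension at most $d$. If each $H_x$ is positive definite on some subspace of dimension $d+1$, then there is a map $u\colon\Omega\to U$ with $|u(x)|=1$ and $H_x(u(x))>0$ for all $x$.
\end{lemma}

\begin{proof}
View $H_x$ as a symmetric operator and set $P_x=H_x+\sqrt{H_x^2}$, taking the positive semidefinite square root. Then $P_x$ is continuous and semialgebraic in $x$. Its image is the sum of the positive eigenspaces of $H_x$, so its kernel has codimension at least $d+1$. By (a), the set
\[\{(x,a)\in\Omega\times U\mid P_xa=0\}\]
has dimension less than $\dim U$, and so cannot project onto $U$. Choose $a$ outside its projection, and let $u(x)=P_xa/|P_xa|$.
\end{proof}

A \emph{quadratic map} $Q\colon U\to\R^l$ is a map whose coordinates are quadratic forms. We write $Q(u,v)$ for the symmetric bilinear map with $Q(u,u)=Q(u)$. We call $Q$ \emph{$m$-admissible} if for each non-zero $\lambda\in\R^l$ the form $\lambda\cdot Q$ is positive definite on some $m$-dimensional subspace. Thus $E$ is $m$-admissible if and only if $W$ is.

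\begin{proposition}
\label{Correct}
Let $Q\colon U\to\R^l$ be $m$-admissible, and let $0\le d<m-l$. There is a constant $C$ with the following property. If $c\in\R^l$ and $f\colon D^d\to U$ satisfy $\|c-Q(f)\|<\epsilon$, then there exists $g\colon D^d\to U$ with $Q(g)=c$ and $\|g-f\|\le C\sqrt\epsilon$.
\end{proposition}

\begin{proof}
Rescaling the norm on $U$, we may assume that $|Q(u)|\le|u|^2$. Positive definiteness on a given subspace is an open condition, and the unit sphere in $\R^l$ is compact. Hence there exists $\delta\in(0,1)$ such that, for every non-zero $e\in\R^l$, the form $e\cdot Q(u)-\delta|e||u|^2$ is positive definite on some $m$-dimensional subspace. Fix $\eta>0$ so small that
\[\theta:=\sqrt{1-\delta^2}+2\eta<1.\]
It suffices to construct a map $f_1\colon D^d\to U$ with
\begin{equation}
\label{step}
\|c-Q(f_1)\|<\theta\epsilon,\qquad \|f_1-f\|<2\sqrt\epsilon.
\end{equation}
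Indeed, repeating the construction gives maps $f_j$ with $\|c-Q(f_j)\|<\theta^j\epsilon$ and $\|f_{j+1}-f_j\|<2\theta^{j/2}\sqrt\epsilon$. Their uniform limit $g$ is as required, with $C=2/(1-\sqrt\theta)$.

Choose a polynomial map $p$ so close to $f$ that $\|p-f\|<\sqrt\epsilon$ and the error $e=c-Q(p)$ still satisfies $\|e\|<\epsilon$. For $x$ in the semialgebraic set $\Omega=\{x\in D^d\mid e(x)\ne0\}$, consider the quadratic form
\[H_x(u)=e(x)\cdot Q(u)-\delta|e(x)||u|^2-\eta^{-2}|Q(p(x),u)|^2.\]
The last term vanishes on a subspace of codimension at most $l$, so $H_x$ is positive definite on a subspace of dimension $m-l>d$. Lemma~\ref{Select} gives a unit vector $u$, depending continuously on $x\in\Omega$, with $H_x(u)>0$. Since $e\cdot Q(u)\le|e|$, it follows that
\begin{equation}
\label{direction}
e\cdot Q(u)>\delta|e|,\qquad |Q(p,u)|<\eta\sqrt{|e|}.
\end{equation}
Set $f_1=p+\sqrt{\delta|e|}\,u$ on $\Omega$ and $f_1=p$ elsewhere. This is continuous because $u$ is bounded and $e$ vanishes off $\Omega$, and $\|f_1-f\|<2\sqrt\epsilon$. On $\Omega$ we have
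\[c-Q(f_1)=\bigl(e-\delta|e|Q(u)\bigr)-2\sqrt{\delta|e|}\,Q(p,u).\]
By (\ref{direction}), the second term has length at most $2\eta|e|$, while
\[\bigl|e-\delta|e|Q(u)\bigr|^2\le|e|^2-2\delta^2|e|^2+\delta^2|e|^2=(1-\delta^2)|e|^2.\]
Thus $|c-Q(f_1)|\le\theta|e|$ on $\Omega$. Both sides vanish off $\Omega$, so (\ref{step}) holds.
\end{proof}

We apply this to the system formed by $E$ and its derivative.

\begin{proposition}
\label{Dense}
If $W$ is $m$-admissible and $0\le d<m-2k$, then every map $D^d\to Y_W$ can be uniformly approximated by maps $D^d\to Y_W^{ns}$.
\end{proposition}

\begin{proof}
Define a quadratic map $Q\colon V\oplus V\to\R^k\oplus\R^k$ by
\[Q(v\oplus h)=(E(v),E(v,h)).\]
Given $(\lambda,\mu)\ne0$, choose $s\in\{0,1\}$ with $\lambda+s\mu\ne0$. On the subspace $h=sv$, the form $(\lambda,\mu)\cdot Q$ equals $(\lambda+s\mu)\cdot E(v)$. Therefore $Q$ is $m$-admissible.

Let $b_1,\ldots,b_k$ be the standard basis of $\R^k$, and let $\mathcal C$ be the space of maps $D^d\to Y_W$ with the uniform metric. Let $\mathcal O_j$ consist of those $g\in\mathcal C$ for which some map $h\colon D^d\to V$ satisfies
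\[\|E(g,h)-b_j\|<1/k.\]
This set is open, since the same $h$ serves for all maps near $g$. It is also dense. For if $f\in\mathcal C$ and $t>0$, then $Q(f\oplus0)=0$ is at distance less than $2t$ from $c=(0,tb_j)$. Proposition~\ref{Correct}, with $l=2k$, gives a map $g\oplus h$ such that
\[E(g)=0,\qquad E(g,h/t)=b_j,\qquad \|g-f\|\le C\sqrt{2t}.\]
So $g\in\mathcal O_j$, and $t$ can be taken as small as we please.

The intersection of the open dense sets $\mathcal O_1,\ldots,\mathcal O_k$ is dense. If $g$ belongs to it and $x\in D^d$, then the image of $E(g(x),-)$ comes within less than $1/k$ of every $b_j$. A unit vector orthogonal to this image would have all its coordinates less than $1/k$ in absolute value, which is impossible. Hence $E(g(x),-)$ is onto, and $g(x)\in Y_W^{ns}$.
\end{proof}

We come now to the general form of the theorem.

\begin{theorem}
\label{MainTheorem}
Let $i\ge-1$ and $k>0$, and let $W$ be a $k$-dimensional, $(2k+i+2)$-admissible space of quadratic forms on $V$. If $X\subset V$ is a closed semialgebraic set of codimension at least $k+i+2$, then $Z=Y_W^{ns}\setminus X$ is $i$-connected.
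\end{theorem}

Theorem 12 of \cite{LL} asserts that $Y_W\setminus X$ is $i$-connected when $W$ is $m(i,k)$-admissible and $X$ is a finite union of closed subvarieties of codimension at least $r(i,k)$ containing the null vectors, where
\[m(i,k)=k^2+2ik+3k+2,\qquad r(i,k)=k^2+2ik+i+6k-2.\]
This is a special case of Theorem~\ref{MainTheorem}. For such an $X$ we have $Y_W\setminus X=Z$, and for all $i\ge-1$ and $k>0$,
\begin{align*}
m(i,k)-(2k+i+2)&=(k^2-k+1)+(2k-1)(i+1)>0,\\
r(i,k)-(k+i+2)&=(k-1)(k+4)+2k(i+1)\ge0.
\end{align*}

\begin{proof}
The derivative $2E(v,-)$ of $E$ is onto at every non-null vector $v$, so $Y_W^{ns}$ is a smooth submanifold of $V$ of codimension $k$, and $Z$ is open in it. By (a), $X\cap Y_W^{ns}$ is a finite union of submanifolds of codimension at least $i+2$ in $Y_W^{ns}$.

Let $0\le d\le i+1$. We must show that every map $f\colon S^{d-1}\to Z$ extends to a map $D^d\to Z$; for $d=0$ this says that $Z$ is non-empty. As $Y_W$ is a cone, $f$ extends to $F\colon D^d\to Y_W$ by $F(0)=0$ and $F(tx)=tf(x)$ for $x\in S^{d-1}$ and $0<t\le1$. By Proposition~\ref{Dense}, we can approximate $F$ by a map into $Y_W^{ns}$, and by (b) we can approximate that in turn by a map $g\colon D^d\to Z$. If the approximations are close enough, then $f$ is homotopic in $Z$ to $g|_{S^{d-1}}$, again by (b). Since $g|_{S^{d-1}}$ extends to a map $D^d\to Z$, so does $f$.
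\end{proof}

To obtain Theorem~\ref{IntroThm}, take $X=\emptyset$. The unit vectors in $Y_W^{ns}$ form a deformation retract of $Y_W^{ns}$, and therefore an $i$-connected double cover of $\Proj Y_W^{ns}$. For $i\ge1$ this is the universal cover, so there is no other connected double cover. The case $i=1$ also gives the existence and uniqueness of a $0$-connected double cover.

\medskip

We end with the example promised above; it plays no part in the proof. Let $i\ge0$ and $m=k+i$. Let $V$ consist of the tuples $(x,y_1,\ldots,y_k)$ of vectors in $\R^m=\R^k\oplus\R^i$, and let $W$ be spanned by the forms $x\cdot y_j$. For $\lambda\ne0$, the form $\sum_j\lambda_j\,x\cdot y_j$ is positive definite on the subspace where $y_j=\lambda_jx$ for all $j$, so $W$ is $m$-admissible. A tuple is null exactly when $x=0$ and the $y_j$ are linearly dependent. Hence the equation $x=0$ cuts out a closed submanifold $M$ of codimension $i$ in $Y_W^{ns}$. The formulas
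\[x=\min(t,0)\,b_1+z,\qquad y_j=\max(t,0)\,b_j,\qquad (t,z)\in S^i\subset\R\oplus\R^i,\]
define a map $S^i\to Y_W^{ns}$ which meets $M$ only at $(t,z)=(1,0)$, and does so transversally. Its mod $2$ intersection number with $M$ is non-zero, so it is not null-homotopic. Thus $(k+i)$-admissibility does not imply that $Y_W^{ns}$ is $i$-connected.

\begin{thebibliography}{BCR}
\bibitem[A]{A}Agrachev, A. A.: The topology of quadratic mappings and the Hessians of smooth mappings. \textit{Itogi Nauki Tekh. Ser. Algebra, Topologiya, Geometriya} \textbf{26} (1988), 85--124.
\bibitem[ABL]{ABL}Agrachev, A. A.; Boarotto, F.; Lerario, A.: Homotopically invisible singular curves. arXiv:1603.08937.
\bibitem[AL]{AL}Agrachev, A. A.; Lerario, A.: Systems of quadratic inequalities. arXiv:1012.5731.
\bibitem[AS]{AS}Agrachev, A. A.; Sachkov, Yu. L.: Control Theory from the Geometric Viewpoint. Springer-Verlag, Berlin, 2004.
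\bibitem[AK]{AK}Arutyunov, A. V.; Karamzin, D. Yu.: Regular zeros of quadratic maps and their application. \textit{Sb. Math.} \textbf{202} (2011), no. 6, 783--806.
\bibitem[BCR]{BCR}Bochnak, J.; Coste, M.; Roy, M.-F.: Real Algebraic Geometry. Springer-Verlag, Berlin, 1998.
\bibitem[G]{G}Graves, L. M.: Some mapping theorems. \textit{Duke Math. J.} \textbf{17} (1950), 111--114.
\bibitem[GP]{GP}Guillemin, V.; Pollack, A.: Differential Topology. Prentice-Hall, Englewood Cliffs, N.J., 1974.
\bibitem[IL]{IL}Im, B.-H.; Larsen, M.: Weak approximation for linear systems of quadrics. arXiv:math/0306265.
\bibitem[LL]{LL}Larsen, M.; Lindenstrauss, A.: The higher connectivity of intersections of real quadrics. arXiv:math/0508388.
\bibitem[N]{N}Nash, J.: $C^1$ isometric imbeddings. \textit{Ann. of Math.} (2) \textbf{60} (1954), 383--396.
\bibitem[S]{S}Smith, J. W.: Submersions with $p$-connected fibers. \textit{Math. Z.} \textbf{121} (1971), 288--294.
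\end{thebibliography}
\end{document}
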